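\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\dTV}{d_{\mathrm{TV}}}

\title{A short proof of the central limit theorems for the\\
hyperbolic Anderson model with time-independent noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Balan and Yuan proved quantitative and functional central limit theorems for the spatial integral of the hyperbolic Anderson model driven by a time-independent Gaussian noise. We give a short proof of their theorems, with the same rates in total variation. It rests on the nonnegativity of the chaos kernels. This yields a fourth moment bound for the whole chaos series, and it lets us bound every cumulant by integrating out one variable at a time. No pointwise estimate of a Malliavin derivative and no second-order Poincar\'e inequality is needed. The proof also removes an extra integrability hypothesis in dimension two.
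\end{abstract}

\section{Introduction}

Let $d\in\{1,2\}$, and let $W$ be a centred Gaussian noise on $\R^d$ with
\[
\E[W(\varphi)W(\psi)]=\langle\varphi,\psi\rangle:=\iint\varphi(x)\psi(y)\gamma(x-y)\,dx\,dy .
\]
Here $\gamma$ is a nonzero, nonnegative and nonnegative-definite function, or $d=1$ and $\gamma=\delta_0$ (white noise). The spectral measure $\mu$ is defined by $\int\varphi\gamma=\int\widehat\varphi\,d\mu$ for Schwartz functions $\varphi$. We assume Dalang's condition
\begin{equation}\label{D}
C_\mu:=\int\frac{\mu(d\xi)}{1+|\xi|^2}<\infty .
\end{equation}
Let $u$ be the Skorohod solution of $\partial_t^2u=\Delta u+u\dot W(x)$ with $u(0,\cdot)=1$ and $\partial_tu(0,\cdot)=0$. That is,
\begin{equation}\label{mild}
u(t,x)=1+\int_0^t\!\int G_{t-s}(x-y)\,u(s,y)\,W(\delta y)\,ds,
\end{equation}
where $G$ is the fundamental solution of the wave equation. With $B_R=\{|x|<R\}$, put
\[
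F_R(t)=\int_{B_R}(u(t,x)-1)\,dx,\qquad \sigma_R^2(t)=\Var F_R(t),\qquad
\rho_{t,s}(x-y)=\Cov(u(t,x),u(s,y)).
\]
We consider two cases.
\begin{itemize}
\item[(A)] $\gamma\in L^1(\R^d)$, or $d=1$ and $\gamma=\delta_0$. Put $\beta=d$ and $K(t,s)=|B_1|\int\rho_{t,s}(z)\,dz$.
\item[(B)] $\gamma(x)=|x|^{-\beta}$ with $0<\beta<d$, so that \eqref{D} holds. Put $K(t,s)=\frac{t^2s^2}{4}\int_{B_1^2}|x-y|^{-\beta}dx\,dy$.
\end{itemize}

\begin{theorem}\label{main}
In both cases the following hold, with $Z\sim N(0,1)$.
\begin{itemize}
\item[(i)] For $t,s>0$ we have $0<K(t,s)<\infty$ and $\E[F_R(t)F_R(s)]\sim K(t,s)R^{2d-\beta}$ as $R\to\infty$.
\item[(ii)] For $t>0$ there is $C_t<\infty$ such that $\dTV(F_R(t)/\sigma_R(t),Z)\le C_tR^{-\beta/2}$ for all $R>0$.
\item[(iii)] The processes $\{R^{\beta/2-d}F_R(t)\}_{t\ge0}$ have continuous modifications. As $R\to\infty$, these converge in law in $C[0,\infty)$ to a centred Gaussian process with covariance $K$.
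\end{itemize}
\end{theorem}

\paragraph{Previous work.}
Theorem~\ref{main} is due to Balan and Yuan \cite[Theorems 1.3 and 1.4]{BY}. In case (A) with $d=2$, their parts (ii) and (iii) also assume that $\gamma\in L^\ell(\R^2)$ for some $\ell>1$. Their proof is the simplest one we know of. It follows \cite{BNQZ}, in a line of work started in \cite{HNV}.

Its core is a pair of pointwise moment bounds for the Malliavin derivatives $D_zu(t,x)$ and $D^2_{w,z}u(t,x)$. These are proved separately for $d=1$ and $d=2$. For $d=2$ they rely on estimates from \cite{BNQZ} for iterated convolutions of powers of $G$. A second-order Poincar\'e inequality then leads to four integrals in ten space and six time variables, which are estimated once in case (A) and again in case (B). Part (i) requires a further Fourier analysis in each case.

The sequel \cite{BY2} on rough noise also uses a second-order Poincar\'e inequality. For related models, arguments that treat one chaos at a time give central limit theorems without a rate \cite{NZ,BG}. The closest to ours is that of Balan and Garza \cite{BG}, who use graphs to bound the fourth cumulant of each fixed chaos for time-independent L\'evy noise.

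\paragraph{What is new.}
Our contribution is the proof, together with the removal of the $L^\ell$ hypothesis. Let
\[
\Gamma_R=\sup_{y}\int_{B_R}\gamma(x-y)\,dx ,
\]
and let $\kappa_k$ denote the $k$th cumulant. We replace the derivative estimates and the Poincar\'e inequality by the two bounds
\[
\dTV\Big(\frac{F_R(t)}{\sigma_R(t)},Z\Big)\le\frac{2}{\sigma_R^2(t)}\sqrt{\frac{\kappa_4(F_R(t))}{3}},
\qquad\quad
0\le\kappa_k(F_R(t))\le e^{c_tk^2}\,|B_R|\,\Gamma_R^{\,k-1}.
\]
The first takes a few lines (Proposition~\ref{fourth}). The second needs only Tonelli's theorem and a count of pairings (Proposition~\ref{cum}). Neither proof distinguishes between the dimensions or between the noises. We import no estimate on the equation. Apart from the usual form of its chaos expansion, we use only textbook facts.

\section{Textbook facts}

For white noise, $\gamma(x-y)\,dx$ means the unit mass at $y$. We use Tonelli's theorem without comment.

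A \emph{positive kernel} of order $n$ is an integrable, compactly supported function $h\ge0$ on $(\R^d)^n$ with
\[
\|h\|^2:=\iint h(x)h(y)\prod_{j=1}^n\gamma(x_j-y_j)\,dx\,dy<\infty .
\]
Write $\tilde h$ for its symmetrization and $I_n(h)=I_n(\tilde h)$ for its multiple Wiener integral. Inner products and contractions $\otimes_r$ of positive kernels are integrals against factors $\gamma$, so they are nonnegative.

\paragraph{Isometry and hypercontractivity} \cite[Chapter 2]{NP}. For $p\ge2$,
\begin{equation}\label{iso}
\E[I_n(h)I_m(h')]=\mathbf 1_{\{n=m\}}\,n!\,\langle\tilde h,\tilde h'\rangle,
\qquad
\|I_n(h)\|_{L^p}\le(p-1)^{n/2}\sqrt{n!}\,\|h\| .
\end{equation}

\paragraph{The Malliavin--Stein bound} \cite[Section 2.9 and Theorem 5.1.3]{NP}. Let $X=\sum_{n=1}^NI_n(h_n)$ have variance $\sigma^2>0$. Let $D$ be the Malliavin derivative, and put
\[
\tau=\langle DX,-DL^{-1}X\rangle=\sum_{n,m}\tfrac1m\langle DI_n(h_n),DI_m(h_m)\rangle .
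\]
Then, for every polynomial $P$,
\begin{equation}\label{stein}
\E[XP(X)]=\E[P'(X)\tau],\qquad\text{and}\qquad \dTV(X/\sigma,Z)\le2\sigma^{-2}\sqrt{\Var\tau}.
\end{equation}

\paragraph{The diagram formula} \cite[Chapter 7]{PT}. Let $h_1,\dots,h_k$ be positive kernels of orders $n_1,\dots,n_k$. Draw $k$ vertices, and give vertex $i$ one \emph{leg} for each variable of $h_i$. A \emph{diagram} $\cD$ is a partition of all the legs into pairs, called edges, such that each edge joins two different vertices. It is \emph{connected} if the resulting graph on the $k$ vertices is connected. The joint cumulant is
\begin{equation}\label{diagram}
\kappa\big(I_{n_1}(h_1),\dots,I_{n_k}(h_k)\big)=\sum_{\cD\text{ connected}}\val(\cD),
\end{equation}
where, with one variable $x_\ell\in\R^d$ for each leg $\ell=(i,j)$,
\[
\val(\cD)=\int\prod_{i=1}^kh_i(x_{i,1},\dots,x_{i,n_i})\prod_{\{\ell,\ell'\}\in\cD}\gamma(x_\ell-x_{\ell'})\,dx .
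\]
For tensor products of test functions this is the cumulant form of Wick's theorem. By \eqref{iso}, it extends to bounded kernels by a monotone class argument, and then to all positive kernels by monotone convergence.

\section{A fourth moment bound for positive kernels}

\begin{proposition}\label{fourth}
Let $X=\sum_{n\ge1}I_n(h_n)$, where the $h_n$ are positive kernels and the series converges in $L^4$. If $\sigma^2=\E X^2>0$, then
\[
\dTV(X/\sigma,Z)\le2\sigma^{-2}\sqrt{\kappa_4(X)/3}.
\]
\end{proposition}

\begin{proof}
Total variation distance is lower semicontinuous under convergence in law. We may therefore assume that the sum is finite. We may also take the $h_n$ symmetric. For $0\le r\le n\wedge m$ put
\[
Y_{n,m,r}=r!\binom nr\binom mr I_{n+m-2r}(h_n\otimes_rh_m).
\]
The product formula \cite[Theorem 2.7.10]{NP} gives $X^2=\sum Y_{n,m,r}$. Applied to $DI_n(h_n)=nI_{n-1}(h_n)$, it also gives
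\[
\tau=\sum_{n,m}\sum_{r=1}^{n\wedge m}n\,(r-1)!\binom{n-1}{r-1}\binom{m-1}{r-1}I_{n+m-2r}(h_n\otimes_rh_m)
=\sum_{n,m,r}\frac rm\,Y_{n,m,r}.
\]
Any two of the $Y$'s have nonnegative covariance, since their kernels are nonnegative. As $0\le r/m\le1$, it follows that $\Var\tau\le\Cov(X^2,\tau)$. By \eqref{stein}, $\E\tau=\sigma^2$ and $\E[X^2\tau]=\frac13\E X^4$. Hence
\[
\Var\tau\le\tfrac13\E X^4-\sigma^4=\kappa_4(X)/3,
\]
and the bound in \eqref{stein} finishes the proof.
\end{proof}

On a single chaos, no sign condition is needed. This is the fourth moment theorem of Nualart and Peccati \cite{NuP}, in the quantitative form of Nourdin and Peccati \cite[Section 5.2]{NP}, whose comparison of $\Var\tau$ with $\kappa_4$ we have followed. For general sums of chaoses the bound is false \cite{BKS}. Lachi\`eze-Rey and Peccati \cite{LP} used nonnegativity of kernels for a similar purpose, for finite expansions on the Poisson space.

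\section{The chaos kernels and the cumulants}

We use only the following properties of the wave kernel:
\begin{equation}\label{G}
G_r\ge0,\qquad G_r\text{ is supported in }\{|x|\le r\},\qquad \widehat G_r(\xi)=\frac{\sin(r|\xi|)}{|\xi|}.
\end{equation}
In particular $G_r$ is even and $\int G_r=r$. The simplex $S_n(t)=\{r\in(0,\infty)^n:r_1+\dots+r_n<t\}$ satisfies
\begin{equation}\label{simplex}
|S_n(t)|=\frac{t^n}{n!},\qquad\int_{S_n(t)}r_1\cdots r_n\,dr=\frac{t^{2n}}{(2n)!}.
\end{equation}
Define
\[
f_n^{t,x_0}(x_1,\dots,x_n)=\int_{S_n(t)}\prod_{j=1}^nG_{r_j}(x_j-x_{j-1})\,dr,
\qquad g_n^t=\int_{B_R}f_n^{t,x_0}\,dx_0 .
\]
As usual (see \cite{BCC}), equating chaos kernels in \eqref{mild} gives
\begin{equation}\label{chaos}
u(t,x)=1+\sum_{n\ge1}I_n(f_n^{t,x}),\qquad F_R(t)=\sum_{n\ge1}I_n(g_n^t),
\end{equation}
provided the series converge. Convergence follows from Lemma~\ref{L2} below.

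Fix $T>0$. In this section $s,t,t_i\in[0,T]$. Put
\[
U=\int_0^{2T}G_r\,dr,\qquad M=\max\{2T^2,\ e^{2T}C_\mu\}.
\]

\begin{lemma}\label{U}
We have $\int U\le M$ and $\sup_y\,(U*\gamma)(y)\le M$. Moreover, $G_a*G_b\le U$ for $0<a,b\le T$.
\end{lemma}

\begin{proof}
First, $\int U=2T^2$. Let $p_r$ be the Gaussian density with $\widehat p_r(\xi)=e^{-r|\xi|^2}$. Comparing Fourier transforms gives
\[
G_a*G_b=\frac12\int_{|a-b|}^{a+b}G_r\,dr,\qquad
\int_0^\infty e^{-r}G_r\,dr=\int_0^\infty e^{-r}p_r\,dr .
\]
These identities hold almost everywhere, which is all we need when $\gamma$ is a function. For $d=1$ they hold everywhere, by continuity. The first gives $G_a*G_b\le U$. The second gives $U\le e^{2T}\int_0^\infty e^{-r}p_r\,dr$. Since $(p_r*\gamma)(y)\le\int e^{-r|\xi|^2}\mu(d\xi)$ for every $y$, we obtain $U*\gamma\le e^{2T}C_\mu$.
\end{proof}

\begin{lemma}\label{L2}
For $s\le t$,
\[
\|f_n^{t,x}-f_n^{s,x}\|^2\le M^n\Big(\frac{t^n-s^n}{n!}\Big)^2,\qquad
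\|g_n^t-g_n^s\|^2\le M^n\Big(\frac{t^n-s^n}{n!}\Big)^2|B_R|\,\Gamma_R .
\]
\end{lemma}

\begin{proof}
Let $h^x=f_n^{t,x}-f_n^{s,x}$ and $S=S_n(t)\setminus S_n(s)$. In the integral defining $\langle h^x,h^y\rangle$, pass to the differences $z_j=x_j-y_j$, with $z_0=x-y$. This gives
\[
\langle h^x,h^y\rangle=\int_{S^2}\int\prod_{j=1}^n(G_{r_j}*G_{r'_j})(z_j-z_{j-1})\,\gamma(z_j)\,dz\,dr\,dr'
\le|S|^2M^{n-1}(U*\gamma)(x-y).
\]
For the inequality, bound each $G_{r_j}*G_{r'_j}$ by $U$ and integrate $z_n,\dots,z_2$ in turn, using Lemma~\ref{U}. Taking $x=y$ proves the first bound. Integrating over $x,y\in B_R$ proves the second, since $\int_{B_R}(U*\gamma)(x-y)\,dx\le M\Gamma_R$.
\end{proof}

By \eqref{iso} and Lemma~\ref{L2} with $s=0$, both series in \eqref{chaos} converge in every $L^p$, $p<\infty$, and $\rho_{t,s}$ is bounded. Since $|t^n-s^n|\le nT^{n-1}|t-s|$, we also get
\begin{equation}\label{incr}
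\E|F_R(t)-F_R(s)|^2\le(t-s)^2\,|B_R|\,\Gamma_R\sum_{n\ge1}\frac{n^2T^{2n-2}M^n}{n!}.
\end{equation}

The next lemma gives the cost of integrating out one vertex of a diagram.

\begin{lemma}\label{vertex}
Let $A\subset\{1,\dots,n\}$ and $m=n-|A|$. For all points $(y_j)_{j\in A}$ in $\R^d$,
\[
\int g_n^t(x_1,\dots,x_n)\prod_{j\in A}\gamma(x_j-y_j)\,dx\ \le\ M^{|A|}\,\frac{T^{2m}}{(2m)!}\times
\begin{cases}|B_R|&\text{if }A=\emptyset,\\ \Gamma_R&\text{if }A\ne\emptyset.\end{cases}
\]
\end{lemma}

\begin{proof}
If $A=\emptyset$, this follows from $\int G_r=r$ and \eqref{simplex}. Otherwise, enlarge the time domain. Let each $r_j$ with $j\in A$ range over $(0,2T)$, and let $(r_j)_{j\notin A}$ range over $S_m(T)$. The left side is then at most the integral over $S_m(T)$ of
\[
J=\int_{B_R}dx_0\int\prod_{j\notin A}G_{r_j}(x_j-x_{j-1})\prod_{j\in A}U(x_j-x_{j-1})\,\gamma(x_j-y_j)\,dx_1\cdots dx_n .
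\]
(If $m=0$, no time integral remains.) Let $a=\min A$, and integrate $x_n,x_{n-1},\dots,x_{a+1}$ in this order. The variable $x_j$ contributes $r_j$ if $j\notin A$, and at most $M$ if $j\in A$, by Lemma~\ref{U}. With $w=G_{r_1}*\dots*G_{r_{a-1}}*U$, what remains is
\[
\int w(z)\int_{B_R}\gamma(x_0+z-y_a)\,dx_0\,dz\ \le\ \Gamma_R\int w\ \le\ \Gamma_R\,r_1\cdots r_{a-1}\,M .
\]
Thus $J\le\Gamma_RM^{|A|}\prod_{j\notin A}r_j$, and \eqref{simplex} finishes the proof.
\end{proof}

\begin{proposition}\label{cum}
For all $k\ge2$, $R>0$ and $t_1,\dots,t_k\in[0,T]$,
\[
0\le\kappa\big(F_R(t_1),\dots,F_R(t_k)\big)\le e^{2k^2T^2M}\,|B_R|\,\Gamma_R^{\,k-1}.
\]
\end{proposition}

\begin{proof}
Cumulants are multilinear and the series \eqref{chaos} converge in $L^k$. So by \eqref{diagram}, the cumulant is the sum of $\val(\cD)\ge0$ over all $n_1,\dots,n_k\ge1$ and all connected diagrams $\cD$ with kernels $g_{n_i}^{t_i}$.

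Fix such a diagram, with $N$ edges. Since it is connected, we can renumber its vertices so that each one after the first is joined to an earlier one. Let $A_i$ be the set of legs of vertex $i$ that are joined to earlier vertices, and let $m_i=n_i-|A_i|$. Then $A_i$ is empty only for $i=1$. Every edge has one earlier and one later end, so
\[
\sum_i|A_i|=\sum_im_i=N .
\]
Integrate out the variables of vertex $k$, then those of vertex $k-1$, and so on. When vertex $i$ is reached, the only remaining factors $\gamma$ that involve its variables are those of the legs in $A_i$. Lemma~\ref{vertex} therefore applies, and its bound does not depend on the other variables. Hence
\[
\val(\cD)\le|B_R|\,\Gamma_R^{\,k-1}\frac{(T^2M)^N}{\prod_i(2m_i)!}
\le|B_R|\,\Gamma_R^{\,k-1}\frac{(k^2T^2M)^N}{(2N)!},
\]
because the multinomial coefficient $(2N)!/\prod_i(2m_i)!$ is at most $k^{2N}$.

There are $\binom{2N-1}{k-1}\le4^N$ choices of $(n_1,\dots,n_k)$ with sum $2N$. For each choice there are at most $(2N)!/(2^NN!)$ pairings of the legs. So the cumulant is at most
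\[
|B_R|\,\Gamma_R^{\,k-1}\sum_{N\ge1}\frac{(2k^2T^2M)^N}{N!}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{main}}

In case (A), $\Gamma_R\le\int\gamma<\infty$. In case (B), $\Gamma_R=\Gamma_1R^{d-\beta}$ by scaling, and $\Gamma_1<\infty$. So in both cases $\Gamma_R\le CR^{d-\beta}$, and Proposition~\ref{cum} gives
\begin{equation}\label{order}
0\le\kappa\big(F_R(t_1),\dots,F_R(t_k)\big)\le C_{k,T}\,R^{kd-(k-1)\beta}\qquad(k\ge2,\ t_i\le T).
\end{equation}

\paragraph{Part (i).}
By \eqref{iso} and \eqref{chaos},
\begin{equation}\label{rho}
\rho_{t,s}(z)=\sum_{n\ge1}n!\,\langle\tilde f_n^{t,z},\tilde f_n^{s,0}\rangle,
\end{equation}
and every term is nonnegative. With $v(z)=|B_1\cap(B_1+z)|$, we have
\begin{equation}\label{cov}
\E[F_R(t)F_R(s)]=R^d\int\rho_{t,s}(z)\,v(z/R)\,dz .
\end{equation}

\emph{Case (A).} As $R\to\infty$, $v(z/R)$ increases to $|B_1|$. By monotone convergence, $R^{-d}\E[F_R(t)F_R(s)]\to K(t,s)$. The limit is finite by \eqref{order} with $k=2$. It is positive because the first term of \eqref{rho} has integral $\frac14t^2s^2\int\gamma$.

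\emph{Case (B).} By \eqref{G} and \eqref{simplex}, $\tilde f_n^{t,z}$ has total mass $t^{2n}/(2n)!$, and on its support every variable is within distance $t$ of $z$. So for $|z|>t+s$, every factor $\gamma$ in \eqref{rho} lies between $(|z|+t+s)^{-\beta}$ and $(|z|-t-s)^{-\beta}$. Therefore
\[
\Psi\big((|z|+t+s)^{-\beta}\big)\le\rho_{t,s}(z)\le\Psi\big((|z|-t-s)^{-\beta}\big),
\qquad\Psi(\theta):=\sum_{n\ge1}\frac{n!\,(ts)^{2n}}{((2n)!)^2}\,\theta^n .
\]
The function $\Psi$ is entire, and $\Psi(\theta)\sim t^2s^2\theta/4$ as $\theta\to0$. Hence $|z|^\beta\rho_{t,s}(z)\to t^2s^2/4$ as $|z|\to\infty$. Since $\rho_{t,s}$ is bounded, it follows that $\rho_{t,s}(z)\le C|z|^{-\beta}$ for all $z$. By \eqref{cov} and dominated convergence,
\[
R^{\beta-2d}\,\E[F_R(t)F_R(s)]=\int R^\beta\rho_{t,s}(Rz)\,v(z)\,dz
\longrightarrow\frac{t^2s^2}{4}\int|z|^{-\beta}v(z)\,dz=K(t,s).
\]

\paragraph{Part (ii).}
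By (i), there are $c,R_0>0$ such that $\sigma_R^2(t)\ge cR^{2d-\beta}$ for $R\ge R_0$. For such $R$, Proposition~\ref{fourth} and \eqref{order} with $k=4$ give
\[
\dTV\Big(\frac{F_R(t)}{\sigma_R(t)},Z\Big)\le C\,\frac{R^{(4d-3\beta)/2}}{R^{2d-\beta}}=CR^{-\beta/2}.
\]
For $R<R_0$, use $\dTV\le1$. (Here $\sigma_R(t)>0$ too: if $q$ translates of $B_R$ cover $B_{R_0}$, then $\sigma_{R_0}(t)\le q\,\sigma_R(t)$, because $\rho_{t,t}\ge0$.)

\paragraph{Part (iii).}
Let $Q_R(t)=R^{\beta/2-d}F_R(t)$. Then $Q_R(0)=0$. By \eqref{incr},
\[
\E|Q_R(t)-Q_R(s)|^2\le C_T(t-s)^2\qquad(s,t\le T,\ R>0).
\]
Kolmogorov's criterion gives continuous modifications and tightness in $C[0,\infty)$. The processes $Q_R$ are centred, and their covariances converge to $K$ by (i). By \eqref{order}, their joint cumulants of order $k\ge3$ are $O(R^{-(k-2)\beta/2})$ and so tend to zero. By the method of moments, the finite-dimensional laws converge to those of the centred Gaussian process with covariance $K$. \qed

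\section{A remark on dimension three}

The proof applies unchanged for $d=3$, which is not covered in \cite{BY}. There $G_r(x)\,dx$ must be read as the uniform measure of mass $r$ on the sphere $\{|x|=r\}$, and \eqref{G} still holds. The objects $U$, $G_a*G_b$ and $f_n^{t,x_0}$ are still functions. Explicitly,
\[
f_n^{t,x_0}(x_1,\dots,x_n)=\mathbf 1_{\{\sum_j|x_j-x_{j-1}|<t\}}\prod_{j=1}^n\frac1{4\pi|x_j-x_{j-1}|}.
\]
So Theorem~\ref{main} holds for the solution \eqref{chaos} in $d=3$, both when $\gamma\in L^1(\R^3)$ satisfies \eqref{D} and when $\gamma(x)=|x|^{-\beta}$ with $0<\beta<2$.

\begin{thebibliography}{99}\small

\bibitem{BCC} R.~M. Balan, L.~Chen and X.~Chen, Exact asymptotics of the stochastic wave equation with time-independent noise, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 58 (2022).

\bibitem{BG} R.~M. Balan and J.~Garza, Chaotic CLT using Poisson Fourth Moment Theorem and Graph Theory, arXiv:2610.27299 (2026).

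\bibitem{BNQZ} R.~M. Balan, D.~Nualart, L.~Quer-Sardanyons and G.~Zheng, The hyperbolic Anderson model: moment estimates of the Malliavin derivatives and applications, \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 10 (2022); arXiv:2101.10957.

\bibitem{BY} R.~M. Balan and W.~Yuan, Spatial integral of the solution to hyperbolic Anderson model with time-independent noise, \emph{Stochastic Process. Appl.} 152 (2022), 177--207; arXiv:2201.02319.

\bibitem{BY2} R.~M. Balan and W.~Yuan, Hyperbolic Anderson model with time-independent rough noise: Gaussian fluctuations, \emph{Electron. J. Probab.} 29 (2024), no.~177.

\bibitem{BKS} A.~Basse-O'Connor, D.~Kramer-Bang and C.~Svendsen, Fourth-moment theorems for sums of multiple integrals, arXiv:2502.03596 (2025).

\bibitem{HNV} J.~Huang, D.~Nualart and L.~Viitasaari, A central limit theorem for the stochastic heat equation, \emph{Stochastic Process. Appl.} 130 (2020), 7170--7184.

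\bibitem{LP} R.~Lachi\`eze-Rey and G.~Peccati, Fine Gaussian fluctuations on the Poisson space, I: contractions, cumulants and geometric random graphs, \emph{Electron. J. Probab.} 18 (2013); arXiv:1111.7312.

\bibitem{NP} I.~Nourdin and G.~Peccati, \emph{Normal Approximations with Malliavin Calculus: From Stein's Method to Universality}, Cambridge University Press, 2012.

\bibitem{NuP} D.~Nualart and G.~Peccati, Central limit theorems for sequences of multiple stochastic integrals, \emph{Ann. Probab.} 33 (2005), 177--193.

\bibitem{NZ} D.~Nualart and G.~Zheng, Averaging Gaussian functionals, \emph{Electron. J. Probab.} 25 (2020).

\bibitem{PT} G.~Peccati and M.~S. Taqqu, \emph{Wiener Chaos: Moments, Cumulants and Diagrams}, Springer, 2011.

\end{thebibliography}
\end{document}
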